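\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\He}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\KZ}{\mathsf{KZ}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\md}{\text{-mod}}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{subsection}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
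\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

\title{Shift bimodules and equivalences of categories $\OO$ for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary complex reflection group, the Cherednik parameters that give the same Hecke algebra form an orbit of an extended affine Weyl group $G$. For each $g\in G$ we determine exactly the parameters $p$ for which there is an equivalence $\OO_p\to\OO_{gp}$ matching the standard modules, and we lift it to a Morita equivalence. We show that one flat family of bimodules gives a derived equivalence at every $p$, and that these equivalences satisfy braid relations. As a consequence, we classify the categories $\OO$ as highest weight covers of a given Hecke algebra.
\end{abstract}
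\maketitle
\tableofcontents

\section{Introduction}
Category $\OO$ for the rational Cherednik algebra of a complex reflection group $W$ is a highest weight cover of the Hecke algebra of $W$. The Hecke algebra sees only the exponentials of the Cherednik parameters, and not the order in which they are listed. So infinitely many categories $\OO$ cover the same algebra, and one wants to know which of them coincide and how the others are related. For $W=G(\ell,1,n)$, Gordon and Losev \cite[Theorems A and B]{GL} proved that permuting the parameters gives a highest weight equivalence if the parameter is spherical and $\kappa\ne0,1$, and that translating them by integers gives a derived equivalence.

We treat permutations and translations together, for all $W$ and all parameters. The answer is governed by the hyperplanes on which the Hecke algebra is not semisimple. There are two main steps.
\begin{enumerate}[(a)]
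\item If none of these hyperplanes is crossed, the two deformed categories agree outside a subset of codimension three in the product of the reflection representation and the parameter space. This forces them to agree everywhere.
\item By (a), a parameter may be moved along a wall to general position, where crossing the wall is Ringel duality. This gives enough control of standard modules to compose wall-crossings.
\end{enumerate}

\subsection{Rational Cherednik algebras}
Let $W\subset GL(\h)$ be a finite complex reflection group and $\A$ its set of reflecting hyperplanes. For $H\in\A$ let $e_H$ be the order of the pointwise stabiliser $W_H$. A parameter is a point $p=(p_{H,j})$ of $\p=\C^U$, where $U=\{(H,j):H\in\A/W,\ 0\le j<e_H\}$. We choose coordinates so that the Hecke algebra $\He_p$ is the quotient of the group algebra of the braid group by the relations
$$\prod_j\big(T_H-\exp(2\pi\sqrt{-1}\,p_{H,j})\big)=0.$$
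The undeformed parameter is $o=(j/e_H)$. We write $\bH_p$ for the Cherednik algebra and $\OO_p$ for its category $\OO$. The standard and simple modules are $\Delta_p(\la)$ and $L_p(\la)$, for $\la\in\Irr W$. Put
$$\Sy=\prod_{H\in\A/W}\Sy_{e_H},\qquad G=\Z^U\rtimes\Sy .$$
Two parameters give the same Hecke relations exactly when they lie in one $G$-orbit. The group $G$ also permutes $\Irr W$, see \ref{labels}.

The set of $p$ for which $\He_p$ is not semisimple is a locally finite union of affine hyperplanes with rational equations. We call these hyperplanes \emph{singular}; they do not meet $G\cdot o$. Let $\Sigma_p$ be the finite set of singular hyperplanes through $p$. It divides $\mathbb R^U$ into chambers.

Each $\bH_p$ is a subalgebra of $\D=D(\h^\reg)\#W$ and contains a copy $b\mapsto b(p)$ of $S(\h)$. For $g\in G$, the \emph{shift bimodule} $\bB_g$ consists of the polynomial families $a(p)\in\D$ that are killed, for each $b\in S(\h)^W$, by some power of
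$$a(p)\mapsto b(gp)a(p)-a(p)b(p).$$
Its fibre $\bB_{g,p}=\bB_g\otimes_{\C[\p]}\C_p$ is an $\bH_{gp}$-$\bH_p$-bimodule.

\subsection{Main results}\label{results}
Our first theorem describes the abelian equivalences.

\begin{theoremA}
For $p\in\p$ and $g\in G$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item No singular hyperplane through $p$ separates $o$ from $g^{-1}o$.
\item The functor $\bB_{g,p}\otimes_{\bH_p}\bullet:\bH_p\md\to\bH_{gp}\md$ is an equivalence.
\item There is an equivalence $\OO_p\to\OO_{gp}$ sending $\Delta_p(\la)$ to $\Delta_{gp}(g\la)$ for all $\la$.
\item $[\Delta_p(\la):L_p(\mu)]=[\Delta_{gp}(g\la):L_{gp}(g\mu)]$ for all $\la,\mu$.
\end{enumerate}
When they hold, the functor in {\rm(b)} restricts to an equivalence as in {\rm(c)}.
\end{theoremA}

Recall that $p$ is \emph{spherical} if $\bH_pe\bH_p=\bH_p$, where $e=|W|^{-1}\sum_w w$.

\begin{corollary}
\begin{enumerate}[\rm(1)]
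\item For any $W$ and any spherical $p$, the conditions of Theorem A hold for all $g\in\Sy$.
\item Let $W=G(\ell,1,n)$ with $\ell\ge2$, and let $p=(\kappa,\mathbf s)$ be as in \cite{GL}, with $s_0=s_\ell$. Let $\sigma$ permute $\{0,\dots,\ell-1\}$, and hence the $s_i$ and the components of a multipartition. There is an equivalence $\OO_p\to\OO_{\sigma p}$ sending each $\Delta_p(\la)$ to $\Delta_{\sigma p}(\sigma\la)$ if and only if
$$\kappa(s_i-s_j-m)\neq0\quad\text{whenever } i<j,\ \sigma(i)>\sigma(j),\ m\in\Z,\ |m|<n.$$
\end{enumerate}
\end{corollary}

Part (1) extends \cite[Theorem A]{GL} to all $W$ and removes the restriction on $\kappa$. Part (2) replaces its hypotheses by the optimal one.

Our second theorem says what the shift bimodule does at the remaining parameters.

\begin{theoremB}
Let $g,h\in G$ and $p\in\p$.
\begin{enumerate}[\rm(1)]
\item $\bB_g$ is flat over $\C[\p]$, and $\bB_{g,p}\otimes^L_{\bH_p}\bullet$ is an equivalence $D^b(\bH_p\md)\to D^b(\bH_{gp}\md)$. It restricts to an equivalence $D^b(\OO_p)\to D^b(\OO_{gp})$. The latter commutes with $\KZ$, preserves supports, and sends projectives to standardly filtered modules.
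\item The multiplication map $\bB_{h,gp}\otimes^L_{\bH_{gp}}\bB_{g,p}\to\bB_{hg,p}$ is an isomorphism if and only if no singular hyperplane through $p$ separates $g^{-1}o$ from both $o$ and $(hg)^{-1}o$.
\end{enumerate}
\end{theoremB}

The relations in (2) are those that present the fundamental groupoid of the complement of a complexified real arrangement \cite{Sa}. So the fundamental group of $\p\setminus\bigcup_{\Pi\in\Sigma_p}\Pi$ acts, up to isomorphism of functors, on $D^b(\bH_p\md)$ and on $D^b(\OO_p)$.

Our third theorem makes no reference to a labelling of the standard modules.

\begin{theoremC}
Let $p'\in G\cdot p$. There is an equivalence $\OO_p\to\OO_{p'}$ commuting with $\KZ$ if and only if $p'=gp$ for some $g$ satisfying the conditions of Theorem A. Hence the covers of $\He_p$ of the form $\OO_{p'}$, up to equivalence, are in bijection with the orbits of the stabiliser $G_p$ on the chambers of $\Sigma_p$.
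\end{theoremC}

\subsection{Earlier work}
For general $W$, Rouquier \cite{R} proved that $\OO_p$ and $\OO_{p'}$ are equivalent when $p-p'$ is integral, the orders given by the $c$-functions are compatible, and the rank one Hecke algebras are semisimple. Losev \cite{L1} removed the last hypothesis for parameters in one open chamber of the $c$-order. These conditions are sufficient only, and they compare all pairs of representations. Condition (a) involves only the singular hyperplanes through $p$, and is also necessary.

Losev \cite{L1} also proved Rouquier's conjecture that integral translates are derived equivalent, and he extended it to symplectic reflection algebras in \cite{L2}. So the existence of some derived equivalence is not the point of Theorem B. Its content is that one canonical bimodule is flat and gives the equivalence at every parameter, together with the rule for composition. Our proof uses Losev's theorem at a general point of a wall, recalled in \ref{generic}.

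For quantized symplectic resolutions, groupoid actions were constructed in \cite{BPW}, and wall-crossing was related to Ringel duality in \cite{L3}. For $G(\ell,1,n)$, closely related statements about category $\OO$ are in \cite{L4,We}. The group $\Sy$ is the Namikawa--Weyl group. Its action on spherical subalgebras is known, and Simental \cite{Si} used it to decide when fully supported Harish-Chandra bimodules exist. The definition of $\bB_g$ is modelled on \cite{BEG}, and shift functors for general $W$ appear in \cite{BC}.

Several methods are borrowed. The argument in \ref{standards} is Rouquier's, and \ref{filtrations} is a geometric form of the faithfulness arguments of \cite{R,RSVV,L1}. Moving a parameter along a wall comes from \cite{BL,L1}. Completing a path to a longest one, as in \ref{minimal}, is familiar from braid group actions such as that of \cite{BR}.

\subsection{Structure of the paper}
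Section \ref{S2} collects known facts, and Section \ref{S3} introduces the shift bimodules. In Section \ref{S4} we prove that condition (a) is sufficient. Section \ref{S5} constructs the derived equivalences. In Section \ref{S6} we prove the converse statements, Theorem C and the Corollary.

\section{Reminder on rational Cherednik algebras}\label{S2}

\subsection{Dunkl operators}
For $H\in\A$ choose $\alpha_H\in\h^*$ with kernel $H$. Put $\delta=\prod_H\alpha_H^{e_H}$ and $\ep_{H,j}=e_H^{-1}\sum_{w\in W_H}\det(w)^{-j}w$, so that $\ep_{H,j}\alpha_H=\alpha_H\ep_{H,j+1}$. Extend $p$ to all $j\in\Z$ by $p_{H,j+e_H}=p_{H,j}+1$. The numbers $h_{H,j}=p_{H,j}-j/e_H$ are the parameters of \cite{GL,R}. The algebra $\bH_p\subset\D$ is generated by $\C[\h]$, $W$ and the commuting operators
\begin{equation}\label{dunkl}
y(p)=\partial_y-\sum_{H\in\A}\frac{\alpha_H(y)}{\alpha_H}\sum_{j=0}^{e_H-1}e_Hh_{H,j}\,\ep_{H,j},\qquad y\in\h .
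\end{equation}
The PBW theorem gives $\bH_p=\C[\h]\otimes\C W\otimes S(\h)$, and we have $\bH_p[\delta^{-1}]=\D$. The same holds over any commutative $\C[\p]$-algebra $R$; we indicate base change by a subscript. For a module $M$ we write $M^\reg=M[\delta^{-1}]$.

\subsection{Category $\OO$}
The category $\OO_R$ consists of the $\bH_R$-modules that are finitely generated over $R[\h]$ and locally nilpotent for $\h$. It is a highest weight category if $R$ is a field or a completion of $\C[\p]$ at a point \cite{GGOR,R}. We write $\OO^\Delta$ and $\OO^\nabla$ for the standardly and costandardly filtered objects.

The Euler field $\sum x_i\partial_i$ lies in every $\bH_p$. Its lowest eigenvalue on $\Delta_p(\la)$ is $c_\la(p)=l_\la(p-o)$, where $l_\la$ is a linear form with rational coefficients. For $\la\neq\mu$,
\begin{equation}\label{order}
[\Delta_p(\la):L_p(\mu)]\ne0\ \text{ or }\ \Ext^*(\Delta_p(\mu),\Delta_p(\la))\ne0\quad\Longrightarrow\quad c_\mu(p)-c_\la(p)\in\Z_{>0}.
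\end{equation}
The costandard module $\nabla_p(\la)$ has the same class as $\Delta_p(\la)$ \cite{GGOR}. The category $D^b(\OO_p)$ is a full subcategory of $D^b(\bH_p\md)$ \cite[Proposition 4.4]{E1}.

\subsection{The $\KZ$ functor}\label{KZ}
The functor $\KZ:\OO_p\to\He_p\md$ takes the monodromy of $M^\reg$. We use the following facts from \cite[\S5]{GGOR}, see also \cite[\S2]{L1}.
\begin{itemize}
\item $M^\reg$ has regular singularities, so maps between monodromy representations are the same as maps between the $\D$-modules.
\item $\KZ$ is fully faithful on projectives.
\item A tilting module has no non-zero $\delta$-torsion submodule or quotient.
\end{itemize}
Since $\dim\He_p=|W|$ \cite{E2}, semisimplicity of $\He_p$, semisimplicity of $\OO_p$ and simplicity of $\bH_p$ are equivalent \cite[Theorem 6.6]{BC}.

\subsection{Singular hyperplanes}\label{singular}
The category $\OO_p$ is semisimple if and only if the determinants of the contravariant pairings on all graded pieces of all $\Delta_p(\la)$ are non-zero. By \eqref{order} the zeros of these polynomials lie on hyperplanes $c_\mu-c_\la=m$ with $m\in\Z_{>0}$. So the non-semisimple locus is a locally finite union of such hyperplanes. It is $G$-stable because it depends only on $\He_p$.

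Recall that a \emph{Weil generic} point is one outside a countable union of proper subvarieties. At a Weil generic point of a singular hyperplane $\Pi$, some standard module has a singular vector of positive degree. Having one of a given type and degree is a closed condition. Hence there are $\la,\mu$ and $m>0$ with
\begin{equation}\label{singvec}
\Pi=\{c_\mu-c_\la=m\},\qquad \Hom(\Delta_p(\mu),\Delta_p(\la))\neq0\ \text{ for all }p\in\Pi .
\end{equation}

\subsection{Harish-Chandra bimodules}\label{HC}
A bimodule over two Cherednik algebras, central over the noetherian base ring $R$, is \emph{Harish-Chandra} (HC) if it is finitely generated and the adjoint actions of $\C[\h]^W$ and $S(\h)^W$ are locally nilpotent. We use the following facts.
\begin{enumerate}[(H1)]
\item A HC bimodule is finitely generated as a left module, as a right module, and over $R[\h]^W\otimes S(\h)^W$, the two factors acting on the left and on the right. Tensoring with it preserves $\OO$. See \cite[Lemma 3.3]{BEG} and \cite[\S3]{L1}.
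\item For $R=\C$, the Tor and Ext groups of HC bimodules are HC \cite[Proposition 3.8]{L1}.
\item For $R=\C$, a non-zero HC bimodule $M$ has $M\otimes L\ne0$ for some simple $L\in\OO$ \cite[Lemma 3.10]{L1}.
\end{enumerate}
The next two lemmas are variants of results in \cite{L1,L4}.

\subsection{Tensoring with projectives}\label{tor}
\begin{lemma}
Let $R$ be $\C$ or a completion of $\C[\p]$ at a point, and let $P\in\OO_R$ be projective. Let $M$ be a right $\bH_R$-module with a commuting action of $R[\h]^W$, finitely generated over $R[\h]^W\otimes S(\h)$. Then $\Tor_i^{\bH_R}(M,P)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Put $Q_k=\bH_R/\bH_R\h^k\in\OO_R$. There is a surjection $Q_{k_0}^{\oplus r}\to P$ for some $k_0,r$, and its composite with $Q_k^{\oplus r}\to Q_{k_0}^{\oplus r}$ splits for every $k\ge k_0$. We have $\Tor_i^{\bH_R}(M,Q_k)=\Tor_i^{S(\h)}(M,S(\h)/\h^k)$. By the Artin--Rees lemma, for $i>0$ and large $k$ this group maps to zero in $\Tor_i^{\bH_R}(M,Q_{k_0})$. So the identity of $\Tor_i^{\bH_R}(M,P)$ is zero.
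\end{proof}

Let $C$ be a bounded complex of bimodules over $\C$ with HC cohomology, and $P$ a projective generator of $\OO_p$. By the lemma and (H3),
\begin{equation}\label{detect}
H^i(C)=0\iff H^i(C\otimes^LP)=0 .
\end{equation}

\subsection{Supports in the parameter space}\label{supp}
\begin{lemma}
Let $M$ be a HC bimodule over $\C[\p]$. Then $\{p:M_p\neq0\}$ is closed, and $M$ is killed by a power of its ideal.
\end{lemma}
\begin{proof}
By (H3), $M_p=0$ if and only if $M_p/M_p\h=0$. The latter module lies in $\OO$, so it is zero if and only if its fibre at $0\in\h$ is zero. Our set is therefore the support of $M/(M\h+\h^*M)$, a finitely generated $\C[\p]$-module. The last claim follows from (H1) and the Nullstellensatz.
\end{proof}

\section{Shift bimodules}\label{S3}

\subsection{Symmetries}\label{symm}
For an orbit $C\in\A/W$ put $\delta_C=\prod_{H\in C}\alpha_H$. Define $\rho_C\in G$ by $(\rho_Cp)_{C,j}=p_{C,j+1}$, the other coordinates being unchanged. The $\rho_C$ and $\Sy$ generate $G$. The semi-invariant $\delta_C$ transforms by $\det^{-1}$ under $W_H$ for $H\in C$, and is fixed by the other $W_H$. So \eqref{dunkl} gives
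\begin{equation}\label{rot}
\delta_C\,y(p)\,\delta_C^{-1}=y(\rho_Cp).
\end{equation}

\begin{lemma}
For $\sigma\in\Sy$ and $b\in S(\h)^W$ we have $b(\sigma p)e=b(p)e$.
\end{lemma}
\begin{proof}
We first show that $e\bH_pe=e\bH_{\sigma p}e$. The algebra $e\bH_pe$ is a projective $\C[\h]^W$-module whose localization at $\delta$ is $e\D e$. So it is determined by its completions at one point $z\in H$ with stabiliser $W_H$, for each $H$.

By \cite[Theorem 3.2]{BE}, such a completion is the spherical subalgebra of the algebra generated by $\C[\h]^{\wedge_z}$, $W_H$ and the operators \eqref{dunkl} with the terms $H'\ne H$ deleted. (Those terms contribute only functions regular at $z$.) Put $x=\alpha_H$. This spherical subalgebra is generated by the invariant functions, the constant vector fields along $H$, $x\partial_x$, and the $e_H$-th power of the transversal Dunkl operator. On invariants that power equals
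$$x^{-e_H}\prod_{j=0}^{e_H-1}(x\partial_x-e_Hp_{H,j}),$$
which is symmetric in the $p_{H,j}$. This proves the claim.

If $b$ is homogeneous of degree $d$, then $b(\sigma p)e-b(p)e$ is now an element of $\bH_p$ of order less than $d$ and of Euler degree $-d$. By the PBW theorem it is zero.
\end{proof}

\subsection{Definition and first properties}\label{defn}
It is convenient to fix $p$ and move the base point. The group $G$ acts simply transitively on $\Omega=G\cdot o$. For $\w=g^{-1}o$, let $\bH^\w\subset\bD=\C[\p]\otimes\D$ be the family of algebras $p\mapsto\bH_{gp}$, and let $b^\w$ be the family $p\mapsto b(gp)$. Let $\bB^{\w'\w}$ be the set of $a\in\bD$ that are killed, for each $b\in S(\h)^W$, by a power of $a\mapsto b^{\w'}a-ab^\w$. Thus $\bB_g=\bB^{g^{-1}o,\,o}$, and the fibre of $\bB^{(hg)^{-1}o,\,g^{-1}o}$ at $p$ is $\bB_{h,gp}$.

\begin{lemma}
\begin{enumerate}[\rm(1)]
\item $\bB^{\w''\w'}\bB^{\w'\w}\subset\bB^{\w''\w}$ and $\bB^{\w\w}=\bH^\w$.
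\item For large $N$ we have $\delta^N\in\bB^{\w'\w}\subset\delta^{-N}\bH^\w$. The bimodule $\bB^{\w'\w}$ is HC, and $\bD/\bB^{\w'\w}$ is torsion-free over $\C[\p]$.
\item The ideal $\bB^{\w\w'}\bB^{\w'\w}$ contains a non-zero element of $\C[\p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first inclusion is the Leibniz rule, and $\bH^\w\subset\bB^{\w\w}$ because $\bH^\w$ is HC. Let $a\in\bB^{\w\w}$ and let $p$ lie on no singular hyperplane. The sub-bimodule of $\D/\bH^\w_p$ generated by $a(p)$ is HC. By (H1) it is killed on the left by a power of $\delta$, so it is zero since $\bH^\w_p$ is simple. As $\bD/\bH^\w$ is free over $\C[\p]$, we get $a\in\bH^\w$.

(2) By \eqref{rot} we have $\delta_C^{\pm1}\in\bB_{\rho_C^{\pm1}}$. By Lemma \ref{symm} we have $e\in\bB_\sigma$ for $\sigma\in\Sy$. The space $\C[\h]e\C[\h]$ contains a power of $\delta$, since $W$ acts freely on $\h^\reg$. Taking products, every $\bB^{\w'\w}$ contains a power of $\delta$. If $\delta^N\in\bB^{\w\w'}$ then $\delta^N\bB^{\w'\w}\subset\bH^\w$ by (1), so $\bB^{\w'\w}$ is finitely generated. The rest follows from the definition.

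(3) The ideal contains a power of $\delta$, so it maps onto $\bH_p^\w$ when this algebra is simple. Apply Lemma \ref{supp}.
\end{proof}

We call $\bB^{\w'\w}$ \emph{strict at $p$} if $\bB^{\w\w'}\bB^{\w'\w}$ and $\bB^{\w'\w}\bB^{\w\w'}$ map onto $\bH^\w_p$ and $\bH_p^{\w'}$. By Lemma \ref{supp}, both ideals then contain a polynomial that does not vanish at $p$. After inverting it, $\bB^{\w'\w}$ is a Morita bimodule, and so projective on each side. Moreover the multiplication maps
\begin{equation}\label{mult}
\bB^{\w''\w'}\otimes\bB^{\w'\w}\to\bB^{\w''\w},\qquad \bB^{\w'\w}\otimes\bB^{\w\w''}\to\bB^{\w'\w''}
\end{equation}
become isomorphisms for all $\w''$. Indeed, if $1=\sum a_ka'_k$ with $a_k\in\bB^{\w\w'}$ and $a_k'\in\bB^{\w'\w}$, the inverse of the first map is $x\mapsto\sum xa_k\otimes a_k'$. The second is similar.

\subsection{Labels}\label{labels}
Over $K=\C(\p)$ the category $\OO$ is semisimple, and all $\bB^{\w'\w}$ are Morita bimodules. So $\bB_g\otimes\Delta_K(\la)$ is a standard module, and we denote its lowest weight by $g\la$. This defines an action of $G$ on $\Irr W$. For $\w=g^{-1}o$ let $\Delta^\w(\la)$ be the standard $\bH^\w$-module with lowest weight $g\la$, and put $c^\w_\la(p)=c_{g\la}(gp)$.

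We have $\Delta^\w_K(\la)^\reg\cong\Delta_K(\la)^\reg$. Comparing eigenvalues of the Euler field shows that $c^\w_\la-c_\la$ is constant. Since $c^\w_\la(\w)=0$, we get $c^\w_\la(p)=l_\la(p-\w)$. This has the following consequence, which we use repeatedly.
\begin{equation}\label{side}
\parbox{0.82\textwidth}{If $l_\mu-l_\la$ is non-zero and constant on $\Pi\in\Sigma_p$, then $c^\w_\mu(p)-c^\w_\la(p)$ is a non-zero real number. Its sign records the side of $\Pi$ on which $\w$ lies.}
\end{equation}

\subsection{Root hyperplanes}\label{root}
The \emph{root hyperplanes} are those of the form $p_{H,i}-p_{H,j}=k$, with $0\le i<j<e_H$ and $k\in\Z$. They are the mirrors of the reflections in $G$. They are singular, because on each of them two one-dimensional representations of the generic Hecke algebra coincide.

\begin{lemma}
Let $\varphi$ be the product of the equations of the root hyperplanes separating $\w$ from $\w'$. There is $f\in\C[\h]^W$, prime to $\delta$, with $\varphi f\in\bB^{\w\w'}\bB^{\w'\w}$.
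\end{lemma}
\begin{proof}
{\it Step 1.} Suppose that $\varphi_1f_1=\sum a_ka_k'$ with $a_k\in\bB^{\w\w'}$, $a'_k\in\bB^{\w'\w}$, and that $\varphi_2f_2\in\bB^{\w'\w''}\bB^{\w''\w'}$. For large $N$ we have $f_2^Na_k\in\bB^{\w\w'}f_2$, so $\varphi_1\varphi_2f_2^Nf_1\in\bB^{\w\w''}\bB^{\w''\w}$. Using a reduced expression in $G$, we may therefore assume that $\w=o$ and $\w'=g^{-1}o$, where $g$ is $\rho_C^{\pm1}$ or a simple reflection. The first case follows from \eqref{rot}. So let $g$ exchange $p_{C,j-1}$ and $p_{C,j}$ for all $j\equiv i\bmod e_C$. Then $\varphi=p_{C,i}-p_{C,i-1}$. Put $I=\bB^{\w\w'}\bB^{\w'\w}$.

{\it Step 2.} Let $a=(a_{C'})_{C'\in\A/W}$ be integers with $a_C\not\equiv i\bmod e_C$. Put $\delta^{(a)}=\prod\delta_{C'}^{a_{C'}}$ and $\rho^a=\prod\rho_{C'}^{a_{C'}}$. Then $e_a=(\delta^{(a)})^{-1}e\,\delta^{(a)}$ is the idempotent of a linear character of $W$, which restricts to $\det^{a_H}$ on $W_H$. We have $\rho^ag\rho^{-a}\in\Sy$. So \eqref{rot} and Lemma \ref{symm} give $b(gp)e_a=b(p)e_a$ for $b\in S(\h)^W$. Thus $e_a$ lies in both bimodules, and hence in $I$.

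{\it Step 3.} Fix $H\in\A$. Let $\pi$ be the projection of $\C[\p][\h]\#W$ onto $\C[\p][\h]\#W_H$ that discards the terms $w\notin W_H$. Choose a $W_H$-invariant polynomial $\psi$ that separates a general point of $H$ from the rest of its $W$-orbit. Then $u=\prod_{w\notin W_H}(\psi-w\psi)$ is $W_H$-invariant and prime to $\alpha_H$. The composite of the operators $x\mapsto x\psi-(w\psi)x$, over $w\notin W_H$, is $u\pi$. So $u\pi$ preserves $I\cap(\C[\p][\h]\#W)$.

Applying it to the $e_a$, we get $u\in I$ if $H\notin C$. If $H\in C$ we get $u\ep_{H,j}\in I$ for all $j\not\equiv i$. In that case
$$u\alpha_H=\alpha_Hu(1-\ep_{H,i})+u\ep_{H,i-1}\alpha_H\in I.$$
Take $y\in\h$ with $\alpha_H(y)=1$. By \eqref{dunkl},
$$\pi\big([y(p),u\alpha_H]\big)=\alpha_H\partial_yu+u\,e_H\sum_j(p_{H,j}-p_{H,j-1})\ep_{H,j}.$$
Multiplying by $u$ and reducing modulo $I$ gives $u^2\varphi\in I$.

So the ideal $\{\phi\in\C[\h]:\varphi\phi\in I\}$ lies in none of the primes $(\alpha_H)$. It contains some $\phi$ prime to $\delta$, and we take $f=\prod_{w\in W}w\phi$.
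\end{proof}

\section{Highest weight equivalences}\label{S4}

\subsection{Main result}\label{abelian}
\begin{proposition}
If $\w$ and $\w'$ lie in the same chamber of $\Sigma_p$, then $\bB^{\w'\w}$ is strict at $p$, and $\bB_p^{\w'\w}\otimes\Delta_p^\w(\la)\cong\Delta^{\w'}_p(\la)$ for all $\la$.
\end{proposition}

Let $R$ be the completion of $\C[\p]$ at $p$, and $\hat K$ its field of fractions. In this section $\bB=\bB^{\w'\w}_R$ and $\bB'=\bB_R^{\w\w'}$. We drop the superscript $\w$, and replace $\w'$ by a prime. The hypothesis on $\w,\w'$ is not used until \ref{standards}.

\subsection{The functor $\Phi$}\label{Phi}
Call $M\in\OO_R$ a \emph{lattice} if it is reflexive over $R[\h]$. Standardly filtered modules are projective over $R[\h]$, so they are lattices. Since $\delta$ is prime to every non-zero element of $R$, a lattice satisfies $M=M^\reg\cap M_{\hat K}$ inside $M_{\hat K}^\reg$.

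The module $\bB\otimes M_{\hat K}$ is a sum of standard modules, so it is identified with its image $\bB M_{\hat K}\subset M_{\hat K}^\reg$. Put
$$\Phi(M)=M^\reg\cap\bB M_{\hat K}.$$
This is an $\bH'_R$-module, and $\delta^NM\subset\bB M\subset\Phi(M)\subset\delta^{-N}M$ by Lemma \ref{defn}. It is an intersection of reflexive modules over localizations of $R[\h]$, so it is a lattice in $\OO'_R$. It is the unique lattice with $\Phi(M)^\reg=M^\reg$ and $\Phi(M)_{\hat K}=\bB M_{\hat K}$. Thus $\Phi$ is a left exact equivalence between the categories of lattices. Its inverse $\Phi'$ is defined using $\bB'$.

\begin{lemma}
If $P\in\OO_R$ is projective, then $\bB\otimes^LP\to\Phi(P)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $0\neq r\in R$. By Lemma \ref{defn}(2) and flat base change, $\bB/r\bB$ embeds in $\D_R/r\D_R$. So $(r,\delta)$ is a regular sequence on $\bB$. Apply Lemma \ref{tor} to $\bB$, $\bB/r\bB$ and $\bB/(r,\delta)\bB$. It shows that the higher Tor groups vanish, and that $(r,\delta)$ is regular on $X=\bB\otimes P$. Hence $X=X^\reg\cap X_{\hat K}=\Phi(P)$.
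\end{proof}

\subsection{Linkage}\label{link}
\begin{lemma}
If $\Ext^1_{\OO_R}(\Delta_R(\mu),\Delta_R(\la))\ne0$, then $c_\mu-c_\la$ is a positive constant on some $\Pi\in\Sigma_p$.
\end{lemma}
\begin{proof}
We have $\la\neq\mu$. The Ext group is $R$-torsion because $\OO_{\hat K}$ is semisimple. As $R$ is factorial, some non-zero class is killed by a prime element $t$. This class comes from a non-zero map $\Delta_R(\mu)\to\Delta_R(\la)/t\Delta_R(\la)$. So over the fraction field of $R/t$, the module $\Delta(\la)$ has a singular vector of type $\mu$ in some degree $m>0$. Therefore $t$ divides the non-zero affine function $c_\mu-c_\la-m$, which defines a hyperplane $\Pi\ni p$. A determinant from \ref{singular} vanishes on $\Pi$, so $\Pi$ is singular.
\end{proof}

\subsection{Standard modules}\label{standards}
From now on $\w$ and $\w'$ lie in the same chamber.

\begin{lemma}
$\Phi(\Delta_R(\la))\cong\Delta'_R(\la)$ for all $\la$.
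\end{lemma}
\begin{proof}
Fix $z\in\h^\reg$, and let $F(M)$ be the fibre at $z$ of $M\in\OO_R$, an $R$-module. It depends only on $M^\reg$. The functor $F$ is exact, because $M^\reg$ carries a flat connection along $\h$. So it is represented by a projective $M\in\OO_R$, and the same functor on $\OO'_R$ is represented by a projective $M'$. Since $F\circ\Phi=F$, Yoneda's lemma gives $\Phi(M)\cong M'$.

List $\Irr W$ as $\la_1,\la_2,\dots$ with $\re c_{\la_i}(p)$ non-decreasing. By Lemma \ref{link} and \eqref{side}, in both $\OO_R$ and $\OO_R'$ the group $\Ext^1(\Delta(\la_i),\Delta(\la_j))$ vanishes unless $i>j$. So there are ascending filtrations with
$$M_i/M_{i-1}\cong\Delta_R(\la_i)^{\oplus d_i},\qquad M'_i/M'_{i-1}\cong\Delta'_R(\la_i)^{\oplus d_i},\qquad d_i=\dim\la_i.$$
The submodule $M_i$ is the intersection of $M$ with the first $i$ isotypic components of $M_{\hat K}$, and likewise for $M_i'$. These components correspond under $\bB$. Hence $M_i^\reg=(M_i')^\reg$, and the uniqueness in \ref{Phi} gives $\Phi(M_i/M_{i-1})\cong M_i'/M'_{i-1}$. So $\Phi(\Delta_R(\la_i))$ is an indecomposable summand of $\Delta_R'(\la_i)^{\oplus d_i}$. As $\Delta'_R(\la_i)$ has the local endomorphism ring $R$, the lemma follows.
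\end{proof}

\subsection{Standard filtrations}\label{filtrations}
\begin{lemma}
$\Phi$ restricts to an exact functor $\OO_R^\Delta\to(\OO'_R)^\Delta$.
\end{lemma}
\begin{proof}
Let $0\to M_1\to M_2\to M_3\to0$ be an exact sequence of lattices, and suppose that $\Phi(M_1)$ is standardly filtered. By Lemma \ref{standards} and induction, it suffices to show that the cokernel $Q$ of $\Phi(M_2)\to\Phi(M_3)$ is zero.

The module $Q$ is killed by a power of $\delta$ and by a non-zero element of $R$. No root hyperplane through $p$ separates $\w$ from $\w'$, so Lemma \ref{root} gives $f\in\bB\bB'$ prime to $\delta$. Then
$$f\,\Phi(M_3)\subset\bB\bB'\Phi(M_3)\subset\bB M_3 ,$$
and $\bB M_3$ is the image of $\bB M_2\subset\Phi(M_2)$. So $f$ kills $Q$ too, and the support of $Q$ has codimension at least $3$ in $\operatorname{Spec}R[\h]$.

Suppose $Q\neq0$, and localize at a minimal prime of its support. There $\Phi(M_1)$ is free, so it has depth at least $3$. The reflexive modules $\Phi(M_2)$ and $\Phi(M_3)$ have depth at least $2$. It follows that $\Phi(M_2)/\Phi(M_1)$ has depth at least $2$, and then that $Q$ has depth at least $1$. But $Q$ has finite length, a contradiction.
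\end{proof}

\subsection{Completion of the proof}
By symmetry, $\Phi$ and $\Phi'$ are mutually inverse exact equivalences between the standardly filtered objects. The projectives are the objects of $\OO^\Delta_R$ with no extensions by objects of $\OO_R^\Delta$, so $\Phi$ preserves projectives.

Let $P$ be a projective generator. Lemma \ref{Phi} gives $\bB'\otimes\bB\otimes P\cong P$ under multiplication, so $\bB'\bB P=P$. By (H3), $\bB'\bB$ maps onto $\bH_p$. The same holds with the roles exchanged, so $\bB^{\w'\w}$ is strict at $p$. Now $\bB\otimes\bullet$ and $\Phi$ are both exact on $\OO_R^\Delta$ and agree on projectives. Hence $\bB\otimes\Delta_R(\la)\cong\Delta'_R(\la)$. Specializing at $p$ proves Proposition \ref{abelian}. \qed

\section{Derived equivalences}\label{S5}

\subsection{Main result}\label{derived}
Put $E_p^{\w'\w}=\bB^{\w'\w}\otimes^L_{\C[\p]}\C_p$. This is a complex of bimodules with HC cohomology, and we use the same symbol for the derived tensor product with it. A sequence $\w_0,\dots,\w_m$ in $\Omega$ is a \emph{minimal path} if consecutive terms are separated by at most one hyperplane of $\Sigma_p$, and no hyperplane of $\Sigma_p$ is crossed twice. Every chamber meets $\Omega$, so any two points of $\Omega$ are joined by a minimal path.

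\begin{proposition}
For a minimal path, multiplication gives an isomorphism
$$E_p^{\w_m\w_{m-1}}\otimes^L\dots\otimes^LE_p^{\w_1\w_0}\xrightarrow{\ \sim\ }E_p^{\w_m\w_0}.$$
This complex is invertible, is concentrated in degree $0$, and sends projectives in $\OO_p^{\w_0}$ to standardly filtered modules.
\end{proposition}

By Proposition \ref{abelian} and \eqref{mult}, moving $\w$ or $\w'$ within its chamber changes $E_p^{\w'\w}$ only by Morita equivalences that preserve each $\Delta(\la)$.

\subsection{Variation of the parameter}\label{vary}
For $X\in D^b(\OO^\w_p)$, let $m_\mu(X)$ be the multiplicity complex, in the derived fibre of $X$ at $0\in\h$, of the lowest weight of $\Delta^\w(\mu)$. Then $m_\mu(\Delta^\w_p(\nu))$ is $\C$ if $\mu=\nu$, and zero otherwise. The standard modules form a full exceptional collection. So $X$ is an iterated extension of the objects $m_\mu(X)\otimes\Delta_p^\w(\mu)$.

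\begin{lemma}
Write $E_p=E_p^{\w'\w}$, and let $\Pi\subset\p$ be a hyperplane.
\begin{enumerate}[\rm(1)]
\item $E_p$ is invertible if and only if it induces an equivalence $D^b(\OO_p^\w)\to D^b(\OO_p^{\w'})$.
\item Invertibility of $E_p$, and the cohomology of each $m_\mu(E_p\Delta_p^\w(\la))$, are constant on a non-empty Zariski open subset of $\Pi$.
\item $[E_p\Delta_p^\w(\la)]=[\Delta_p^{\w'}(\la)]$ for all $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebras have finite global dimension, so $\bB=\bB^{\w'\w}$ is perfect on each side. Put $\bB^\vee=\RHom_{\bH^{\w'}}(\bB,\bH^{\w'})$. Consider the cones of $\bH^\w\to\bB^\vee\otimes^L\bB$ and $\bB\otimes^L\bB^\vee\to\bH^{\w'}$. They commute with derived base change, and $E_p$ is invertible exactly when both have zero derived fibre at $p$.

By (H2), these fibres and the fibre of $\bB^\vee$ have HC cohomology. In particular $E_p$ and its right adjoint preserve $D^b(\OO)$, and (1) follows from \eqref{detect}. The cohomology of the cones is finitely generated over $\bH^\w$ or $\bH^{\w'}$. Generic freeness over $\C[\Pi]$ gives the first half of (2).

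By (H1), $m_\mu(E_p\Delta^\w_p(\la))$ is the derived fibre of a perfect complex of $\C[\p]$-modules. This gives the second half of (2). The Euler characteristic of the fibre is constant, and over $K$ it equals $\delta_{\la\mu}$. This gives (3).
\end{proof}

\subsection{A general point of a wall}\label{generic}
We need the following part of Losev's realization of Ringel duality as a shift of parameter.

\begin{theorem}[{\cite[\S4]{L1}}]
There is a sublattice $\Lambda\subset\Z^U$ of finite index, acting trivially on $\Irr W$, with the following property. Let $p$ be a Weil generic point of a singular hyperplane $\Pi$, and let $\psi\in\Lambda$ be such that $\Pi$ separates $o$ from $o+\psi$. Then there is an equivalence of exact categories $\mathcal R:\OO_p^\Delta\to\OO_{p-\psi}^\nabla$ that commutes with $\KZ$ and sends $\Delta_p(\la)$ to $\nabla_{p-\psi}(\la)$.
\end{theorem}

In the language of \cite{L1}, $p$ and $p-\psi$ lie in opposite open chambers. Changing the normalization of the Dunkl operators twists $\KZ$ by a local system of rank one. For $\Lambda$ sufficiently divisible this twist is the same at $p$ and at $p-\psi$.

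\begin{lemma}
Let $\w,\w'\in o+\Lambda$ be separated by a singular hyperplane $\Pi$, and let $p\in\Pi$ be Weil generic. Then $E_p^{\w'\w}$ is invertible and sends $\Delta^\w_p(\la)$ to $\nabla^{\w'}_p(\la)$.
\end{lemma}
\begin{proof}
After a translation we may assume $\w=o$. Write $\bB=\bB^{\w'\w}$. By Lemma \ref{defn}(2), $\bB\otimes^L\C[\Pi]$ is a submodule of $\C[\Pi]\otimes\D$. By generic freeness, $E_p^{\w'\w}=\bB_p$, and $\delta$ is not a zero divisor on it.

Let $P\in\OO_p$ be projective. By Lemma \ref{tor}, $X=\bB_p\otimes P$ embeds in $P^\reg$. The module $T=\mathcal RP$ is tilting, so by \ref{KZ} it also embeds in $P^\reg$, naturally in $P$. The quotient $T/(T\cap X)$ is $\delta$-torsion, hence zero. Thus $T\subset X$. The classes of $T$ and $X$ agree by Lemma \ref{vary}(3), so $T=X$.

Therefore $E_p^{\w'\w}$ agrees with $\mathcal R$ on projectives, and so on $\OO_p^\Delta$. It identifies the projectives with the tilting modules, so it induces a derived equivalence. Apply Lemma \ref{vary}(1).
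\end{proof}

\subsection{Crossing one wall}\label{wall}
Now $p$ is arbitrary again.

\begin{lemma}
Suppose that exactly one $\Pi\in\Sigma_p$ separates $\w$ from $\w'$. Then $E=E_p^{\w'\w}$ is invertible and $m_\la(E\Delta_p^\w(\la))=\C$. If $\mu\neq\la$ and $m_\mu(E\Delta_p^\w(\la))\ne0$, then $c^{\w'}_\mu-c^{\w'}_\la$ is a positive constant on $\Pi$.
\end{lemma}
\begin{proof}
We may take $\w,\w'\in o+\Lambda$. By Lemma \ref{generic} and \eqref{order}, the conclusions hold when $p$ is replaced by a Weil generic point of $\Pi$. By Lemma \ref{vary}(2) they hold on a non-empty Zariski open subset $V\subset\Pi$.

The chambers of $\w$ and $\w'$ are cones with apex $\re p$, and they share a wall spanning the real points of $\Pi$. Consider the $\psi\in\Lambda$ for which $\re p-\psi$ lies in this wall. They are Zariski dense in $\Pi-p$, so we can choose one with $p+\psi\in V$. Then
$$E_p^{\w'-\psi,\,\w-\psi}=E^{\w'\w}_{p+\psi}$$
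has the required properties. But $\w-\psi$ and $\w'-\psi$ lie in the chambers of $\w$ and $\w'$ respectively, so $E$ has these properties too.
\end{proof}

\subsection{Opposite chambers}\label{half}
\begin{lemma}
Let $\w_0,\dots,\w_m$ be a minimal path that crosses every hyperplane of $\Sigma_p$, and let $E$ be the composite of the $E_p^{\w_i\w_{i-1}}$. Then $E\Delta_p^{\w_0}(\la)\cong\nabla_p^{\w_m}(\la)$.
\end{lemma}
\begin{proof}
Write $u_\la=\re c^{\w_0}_\la(p)$ and $v_\la=\re c_\la^{\w_m}(p)$. We may move the endpoints within their chambers to $o\mp N\theta$, with $\theta$ a general integral vector and $N$ large. Then $u_\mu-u_\la$ and $v_\mu-v_\la$ are never both positive.

Define a partial order by $\mu\succ\la$ if $v_\mu>v_\la$ and $u_\mu<u_\la$. Each hyperplane is crossed once. So by Lemma \ref{wall} and \eqref{side}, each step sends $\Delta(\la)$ to an object with $m_\la=\C$, and with $m_\mu=0$ unless $\mu\succeq\la$. The same then holds for $E$. By descending induction, $E$ maps the triangulated subcategory generated by $\{\Delta^{\w_0}_p(\nu):\nu\succeq\mu\}$ onto the one generated by $\{\Delta^{\w_m}_p(\nu):\nu\succeq\mu\}$. Now consider
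$$Y=\RHom\big(\Delta_p^{\w_m}(\mu),E\Delta_p^{\w_0}(\la)\big)=\RHom\big(E^{-1}\Delta_p^{\w_m}(\mu),\Delta_p^{\w_0}(\la)\big).$$

Suppose that $\mu\neq\la$ and $Y\neq0$. By the first expression and \eqref{order}, there is $\nu\succeq\la$ with $\mu=\nu$ or $v_\mu>v_\nu$. Hence $v_\mu>v_\la$. By the second, there is $\nu\succeq\mu$ with $\nu=\la$ or $u_\nu>u_\la$. Hence $u_\mu>u_\la$, a contradiction.

If $\mu=\la$, only $\nu=\la$ contributes to the first expression, so $Y=\C$. These values of $Y$ characterize $\nabla_p^{\w_m}(\la)$ in the derived category.
\end{proof}

\subsection{Minimal paths}\label{minimal}
\begin{lemma}
The composite $E$ along any minimal path $\w_0,\dots,\w_m$ sends projectives to standardly filtered modules.
\end{lemma}
\begin{proof}
Choose a minimal path to $\w_0$ from the chamber opposite to that of $\w_m$, and let $E_0$ be the composite along it. The concatenated path is minimal and crosses every hyperplane of $\Sigma_p$. By Lemma \ref{half},
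$$E^{-1}\nabla(\mu)\cong E_0\Delta(\mu).$$
Derived tensor products are right $t$-exact, and their right adjoints are left $t$-exact. So the left side lies in degrees $\geq0$ and the right side in degrees $\le0$. Hence $E^{-1}\nabla(\mu)$ is a module. For projective $P$, it follows that $\RHom(EP,\nabla(\mu))$ is concentrated in degree $0$ for all $\mu$. This means that $EP$ is a standardly filtered module.
\end{proof}

\subsection{Completion of the proof}
Keep this notation. The complex $E$ is invertible by Lemma \ref{wall}, and concentrated in degree $0$ by Lemma \ref{minimal} and \eqref{detect}. It remains to identify it with $E_p^{\w_m\w_0}$. Let $R$ be the completion of $\C[\p]$ at $p$, and $P\in\OO_R^{\w_0}$ a projective generator. Consider the multiplication map
\begin{equation}\label{compare}
X=\bB_R^{\w_m\w_{m-1}}\otimes^L\dots\otimes^L\bB_R^{\w_1\w_0}\otimes^LP\longrightarrow\bB_R^{\w_m\w_0}\otimes P .
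\end{equation}
Identify $\OO_R^{\w_m}$ with the modules over an algebra that is free of finite rank over $R$. Then $X$ is a perfect complex over $R$, and its derived fibre $EP_p$ lies in degree $0$. So $X$ is a free $R$-module. The target of \eqref{compare} is torsion-free by Lemma \ref{Phi}.

By Proposition \ref{abelian} and Lemma \ref{supp}, each factor $\bB_R^{\w_i\w_{i-1}}$ is strict away from the one hyperplane of $\Sigma_p$ that it may cross. These hyperplanes are distinct. So at any prime of $R$ of height at most one, all factors but at most one are strict, and \eqref{compare} is an isomorphism there by \eqref{mult}. A map from a free module to a torsion-free module that is an isomorphism at all such primes is an isomorphism. Specializing at $p$ and using \eqref{detect}, we get $E\cong E_p^{\w_m\w_0}$. This proves Proposition \ref{derived}. \qed

\subsection{Proof of Theorem B, first part}\label{Bfirst}
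By Proposition \ref{derived}, $\Tor_i^{\C[\p]}(\bB_g,\C_p)=0$ for all $p$ and all $i>0$. By (H1) and the local criterion, $\bB_g$ is flat. The same proposition and Lemma \ref{vary}(1) give the equivalences and the statement about projectives.

Localization at any $f\in\C[\h]^W$ commutes with tensoring by HC bimodules. Applying this to $\bB_{g,p}$ and to its inverse shows that supports are preserved. Since $\bB_{g,p}[\delta^{-1}]=\D$, the equivalence commutes with $\KZ$. This proves (1).

If no hyperplane of $\Sigma_p$ separates $\w'$ from both $\w$ and $\w''$, then minimal paths from $\w$ to $\w'$ and from $\w'$ to $\w''$ concatenate to a minimal path. This proves the ``if'' part of (2).

\section{Converse statements and applications}\label{S6}

\subsection{Proof of Theorem A}
Put $\w=g^{-1}o$. Proposition \ref{abelian} shows that (a) implies (b), (c) and the final assertion. Clearly (c) implies (d).

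Assume (b). By \ref{Bfirst} the functor restricts to an equivalence $\OO_p\to\OO_p^\w$. It sends $L_p(\mu)$ to $L_p^\w(\tau\mu)$ for some permutation $\tau$. By Lemma \ref{vary}(3),
$$[\Delta_p^\w(\la):L_p^\w(\tau\mu)]=[\Delta_p(\la):L_p(\mu)].$$
Taking $\mu=\la$ shows that $\tau\la\le\la$ in the highest weight order for all $\la$. So $\tau$ is the identity, and (d) holds.

Assume (d). Let $\Pi\in\Sigma_p$, and choose $\la,\mu$ as in \eqref{singvec}. Then $[\Delta_p(\la):L_p(\mu)]\neq0$. By (d) and \eqref{order}, both $c_\mu(p)-c_\la(p)$ and $c^\w_\mu(p)-c^\w_\la(p)$ are positive. By \eqref{side}, $o$ and $\w$ lie on the same side of $\Pi$. So (a) holds. \qed

\subsection{A one-sided criterion}\label{oneside}
\begin{lemma}
If $\bB^{\w\w'}\bB^{\w'\w}$ maps onto $\bH_p^\w$, then $\w$ and $\w'$ lie in the same chamber of $\Sigma_p$.
\end{lemma}
\begin{proof}
By the dual basis lemma, $\bB_p^{\w'\w}$ is a projective left $\bH_p^{\w'}$-module. So $\Hom(\bB_p^{\w'\w},\bullet)$ is exact. It is a derived equivalence by \ref{Bfirst}, hence an equivalence of module categories. Apply the implication (b)$\Rightarrow$(a) of Theorem A.
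\end{proof}

\subsection{Proof of Theorem B, second part}
Suppose that $\Pi\in\Sigma_p$ separates $\w'$ from both $\w$ and $\w''$, and that $\bB^{\w''\w'}\otimes\bB^{\w'\w}\to\bB^{\w''\w}$ is surjective at $p$. By Lemma \ref{supp}, it is surjective at some $p'\in\Pi$ lying on no other singular hyperplane. The bimodule $\bB^{\w''\w}$ is strict at $p'$. Therefore the ideal
$$\bB^{\w\w'}\bB^{\w'\w}\supset\bB^{\w\w''}\bB^{\w''\w'}\bB^{\w'\w}$$
maps onto $\bH^\w_{p'}$. This contradicts Lemma \ref{oneside}. \qed

\subsection{Proof of Theorem C}
The ``if'' part follows from Theorems A and B. Conversely, let $F:\OO_p\to\OO_{p'}$ be an equivalence commuting with $\KZ$. The reflections in the root hyperplanes through $p$ lie in $G_p$. They generate a group that is transitive on the chambers of these hyperplanes. So we may choose $g$ with $gp=p'$ such that no root hyperplane through $p$ separates $o$ from $\w=g^{-1}o$. Write $\bB=\bB^{\w o}$ and $\bB'=\bB^{o\w}$.

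Let $P$ be a projective generator of $\OO_p$ and put $P'=FP$. By \ref{KZ} we may identify $P^\reg$ with $(P')^\reg$. Any submodule $X\subset(P')^\reg$ that belongs to $\OO_{p'}$ lies in $P'$. Indeed, cover $X$ by a projective $Q$; since $\KZ$ is fully faithful on projectives, the map $Q\to(P')^\reg$ has image in $P'$. Hence $\bB P\subset P'$, and similarly $\bB'P'\subset P$.

By Lemma \ref{root}, the image of $\bB\bB'$ in $\bH_{p'}$ contains some $f\in\C[\h]^W$ prime to $\delta$. Then $fP'\subset\bB\bB'P'\subset\bB P$, so $P'/\bB P$ is supported in codimension at least $2$ in $\h$. By Theorem B, $\bB_p\otimes P$ is standardly filtered. So it equals its image $\bB P$, which is therefore a projective $\C[\h]$-module. As $P'$ is torsion-free, we get $\bB P=P'$. Similarly $\bB'P'=P$. Thus $\bB'\bB P=P$. By (H3) and Lemma \ref{oneside}, $g$ satisfies (a).

Finally, apply this to $g_1p$ and $g_2p$. The two covers are equivalent if and only if $g_1^{-1}o$ and $u^{-1}g_2^{-1}o$ lie in one chamber of $\Sigma_p$ for some $u\in G_p$. This gives the stated bijection. \qed

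\subsection{Proof of Corollary \ref{results}}
(1) Let $\w=\sigma^{-1}o$ with $\sigma\in\Sy$. By Lemma \ref{symm}, $e$ lies in $\bB^{\w o}$ and in $\bB^{o\w}$, hence in their product. If $p$ is spherical, Lemma \ref{oneside} applies.

(2) Write $p_0,\dots,p_{\ell-1}$ for the coordinates attached to the hyperplanes $x_k=0$. For a hyperplane $H$ of the other orbit put $\kappa=p_{H,0}-p_{H,1}+1/2$. The parameter $(\kappa,\mathbf s)$ of \cite{GL} has $p_j=\kappa s_j$. For generic parameters, $\KZ(\Delta(\la))$ is the simple Ariki--Koike module labelled by $\la$, see \cite[\S6]{R}. Its construction in \cite{AK} is unchanged when the $\exp(2\pi\sqrt{-1}p_j)$ and the components of $\la$ are permuted together. So the action of \ref{labels} permutes the components.

By Ariki's criterion \cite{Ar}, the singular hyperplanes are certain hyperplanes $\kappa=\text{const}$, together with
$$p_i-p_j-m\kappa=k,\qquad i<j,\quad m,k\in\Z,\quad |m|<n.$$
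At both $o$ and $\sigma^{-1}o$ we have $\kappa=0$. The values of $p_i-p_j$ at these points are $(i-j)/\ell$ and $(\sigma(i)-\sigma(j))/\ell$. So the separating hyperplanes are those in the display with $k=0$ and $\sigma(i)>\sigma(j)$. Now apply Theorem A. \qed

\section{Problems}
We list three questions that the results above leave open.
\medskip

\noindent{\bf Problem 1: Other equivalences.} Theorems A and C concern equivalences that respect the labels or the $\KZ$ functor. There are others, for instance between any two semisimple categories $\OO$ for $W$, and we do not classify them.
\medskip

\noindent{\bf Problem 2: The aspherical locus.} By Corollary \ref{results}(1), a singular hyperplane that separates two points of $\Sy\cdot o$ consists of aspherical parameters. These hyperplanes do not exhaust the aspherical locus, even for $G(\ell,1,n)$. Can that locus be described in terms of the Hecke algebra?
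\medskip

\noindent{\bf Problem 3: The braid group action.} When is the action given by Theorem B faithful, and does it have an analogue for all symplectic reflection algebras?

\end{document}
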